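# A Floor under the Pseudo-Scalar Portal into Dark Matter: Unavoidable Mono-$Z$ Signatures at LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonant mono-$Z$ production is a leading signature of the two-doublet pseudo-scalar portal to dark matter. We show that it cannot be diluted away by enlarging the scalar sector. In any renormalizable scalar completion, the states in a mass window above threshold give a resonant mono-$Z$ cross section of at least $\sigma_0\,\xi_I^2$, up to an explicit edge correction. Here $\xi_I$ is their contribution to the top-quark coupling of the mediator. The constant $\sigma_0$ is optimal and does not depend on the number of states, their mixings or their branching fractions. For an 80 GeV invisible mediator and the window 500–1000 GeV, it is about 0.23 pb at 13 TeV. In the limit of a light mediator and $Z$, we prove that interference with the top-quark box only raises the inclusive floor when the window generates the whole coupling. Resonant mono-Higgs production has no such floor.

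---

Dark matter (DM) may belong to a hidden sector that reaches the Standard Model (SM) through a mediator. A pseudo-scalar mediator $a$ is hard to test by direct detection, so colliders are central to the search for it. A gauge singlet has no renormalizable coupling to SM quarks, and new states must generate one. The simplest choice is a second Higgs doublet [1], which gives the model known as 2HDM+$a$.

No [2] showed that this model has *resonant* mono-$Z$ and mono-Higgs signatures, $gg\to H\to Za$ and $gg\to A\to ha$, with $a$ decaying to DM. Later work established their reach relative to mono-jet searches [3,4]. The model is now an LHC benchmark [5], with dedicated experimental limits [6] and global studies [7].

These predictions assume a particular scalar sector. The closest model-independent statement is by Bauer, Klassen and Tenorth [8]. They found mono-$Z$ to be a universal signal of a two-doublet effective theory, unless new light particles are present. Models with a second mediator have been studied numerically [9], while descriptions based on event topologies leave the rate free [10]. To our knowledge, no lower bound on the rate is known for a general scalar sector.

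The usual estimate, cross section times branching fraction, suggests that there is none. If $N$ resonances of fixed width share the portal equally, each contributes a rate proportional to $1/N^2$, and the sum vanishes as $1/N$. Here we show that interference stops this dilution, and we find the exact level at which it stops. The result allows arbitrary scalar multiplets, CP violation and decays to new light particles.

Several ingredients are known. Our coupling sum rule is of the type derived by Gunion, Haber and Wudka [11]. Espinosa and Gunion [12] used sum rules to guarantee a signal from a continuum of Higgs bosons in the inclusive $e^+e^-$ recoil spectrum. In their case the rate is linear in positive weights, whereas ours is quadratic in residues of either sign. Interference among nearby resonances is discussed in [13], and the weak dependence of finite-energy sum rules on widths in [14].

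Section I introduces the general portal. Section II derives the floor, proves that it is optimal, includes the box, and treats the two signatures. Section III discusses the scope of the results. One inequality is proved in the Appendix.

## I. Dark Matter Through a General Pseudo-Scalar Portal

We keep the gauge group and coloured fields of the SM. The colourless scalars and the dark sector are arbitrary, with renormalizable interactions. Collect all neutral scalar fields in a canonically normalized real vector $\phi$. Then

$$D_\mu\phi=\partial_\mu\phi-\frac{m_Z}{v}Z_\mu J\phi ,\tag{1}$$

where $J$ is the real antisymmetric form of $2T_3$ and $|J\langle\phi\rangle|=v\simeq246$ GeV. The Goldstone direction is $G=J\langle\phi\rangle/v$. The physical states are orthonormal eigenvectors $e_i\perp G$ of the mass matrix $\mathcal M^2$, with masses $m_i$. One of them is the mediator $a$, which we take to be narrow, with invisible branching fraction $B_{\rm inv}$.

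The $e_iZa$ vertex is proportional to $g_i\equiv e_i\cdot Ja$. The corresponding width is $\Gamma(e_i\to Za)=g_i^2\,\Gamma_0(m_i)$, with

$$\Gamma_0(M)=\frac{p_*^3}{2\pi v^2},\qquad p_*=\frac{\sqrt{(M^2-m_Z^2-m_a^2)^2-4m_Z^2m_a^2}}{2M}.\tag{2}$$

The momentum $p_*$ is the endpoint of the $E_T^{\rm miss}$ spectrum found in [2].

The top Yukawa interaction is linear in $\phi$:

$$\mathcal L_t=-\frac{m_t}{v}\,\bar t_Lt_R\,(\kappa+i\tilde\kappa)\cdot\phi+{\rm h.c.},\qquad(\kappa+i\tilde\kappa)\cdot\langle\phi\rangle=v .\tag{3}$$

The scalar couplings are $\kappa_i=\kappa\cdot e_i$. The portal strength $\xi=\tilde\kappa\cdot a$ is the coupling probed by mono-jet and $t\bar t+E_T^{\rm miss}$ searches.

The bilinear $\bar t_Lt_R$ has unit charge under $2T_3$. With a suitable sign convention for $J$, gauge invariance therefore gives $(\kappa+i\tilde\kappa)\cdot J\phi=-i(\kappa+i\tilde\kappa)\cdot\phi$ for every $\phi$. Taking $\phi=\langle\phi\rangle$ gives $\kappa\cdot G=0$ and $\tilde\kappa\cdot G=-1$. Taking $\phi=a$ then gives

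$$\xi=\kappa\cdot Ja=\sum_i\kappa_i\,g_i .\tag{4}$$

Every state that helps to generate the portal thus couples both to top quarks and to $Za$. In the aligned 2HDM+$a$ only $H$ contributes, and $|\xi|=\sin\theta/\tan\beta$, where $\theta$ is the pseudo-scalar mixing angle.

The Euclidean norms $|\kappa|$ and $|g|$ do not grow with the number of states. The first is the total top Yukawa coupling in SM units. The second is at most 1 for doublets and singlets.

**The portal cannot come from arbitrarily heavy states.** A unitarity bound of this kind is known for two doublets [3]. Vacuum stability gives a general version. Suppose that $\langle\phi\rangle$ is a global minimum of the tree-level potential $V$, and that the quartic part of $V$ is at most $\lambda|\phi|^4/4$. Then, for every $\Lambda>m_a$,

$$\Big|\sum_{m_i>\Lambda}\kappa_ig_i\Big|\le\frac{\sqrt{3\lambda}\;v\,|\kappa|}{\Lambda-m_a}.\tag{5}$$

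To prove this, differentiate the identity $\nabla V\cdot J\phi=0$ twice at the vacuum:

$$v\,V'''(e_i,a,G)=-(m_i^2-m_a^2)\,g_i .\tag{6}$$

The polynomial $V(\langle\phi\rangle+yx)-V(\langle\phi\rangle)$ is non-negative for all real $y$. Dividing by $y^2$ and taking the discriminant gives

$$\tfrac16|V'''(x,x,x)|\le\sqrt{\lambda/2}\;|x|^2\sqrt{x\cdot\mathcal M^2x}.$$

Define a unit vector $e$ by $g_>e=\sum_{m_i>\Lambda}g_ie_i$ with $g_>>0$ (if the sum vanishes, there is nothing to prove). Let $m_e^2=e\cdot\mathcal M^2e\ge\Lambda^2$. Insert $x=\pm a\pm G\pm\tau e$ and average $V'''(x,x,x)$ with the product of the three signs as weight. This yields

$$\tau|V'''(e,a,G)|\le\sqrt{\lambda/2}\,(2+\tau^2)\sqrt{m_a^2+\tau^2m_e^2}.$$

The choice $\tau^2=2m_a/m_e$ gives $|V'''(e,a,G)|\le\sqrt{3\lambda}\,(m_e+m_a)$. By (6), the left side equals $g_>(m_e^2-m_a^2)/v$. Hence $g_>\le\sqrt{3\lambda}\,v/(\Lambda-m_a)$, and (5) follows from the Cauchy–Schwarz inequality.

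## II. Mono-Higgs and Mono-$Z$ Signatures at LHC

We first consider the resonant process, as in [2]: gluon fusion through a top loop into any $e_i$, followed by $e_i\to Za$. We work at lowest electroweak order, with the self-energy matrix $\Sigma$ resummed. All dependence on the completion is contained in

$$F(s)=\kappa^TR(s)\,g,\qquad R(s)=\big[s-\mathcal M^2+\Sigma(s)\big]^{-1},\tag{7}$$

where $s$ is the squared $Za$ invariant mass. This includes all interference and mixing among the resonances. By causality, $R$ is analytic in the upper half-plane. The common fixed-width treatment is $\Sigma=iK$, with $K\ge0$ real and symmetric. For an isolated state, $K=m\Gamma$.

Let $\sigma_h(M)$ be the top-induced gluon-fusion cross section of a narrow scalar of mass $M$ with SM Yukawa coupling. Let $\varepsilon(M)$ be the probability that its decay to $Z$ and an invisible $a$ passes the event selection. Define

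$$W(M)=\sigma_h(M)\,\Gamma_0(M)\,\varepsilon(M)\,B_{\rm inv},\qquad w(s)=\frac{\sqrt s}{\pi}\,W(\sqrt s).\tag{8}$$

The exchanged states have no spin or colour, so production and decay factorize to all orders in QCD:

$$\frac{d\sigma_{\rm res}}{ds}\ge w(s)\,|F(s)|^2 .\tag{9}$$

Equality holds if CP is conserved. Otherwise the couplings $\tilde\kappa$ add a non-negative term. Their interference with $\kappa$ is parity-odd and cancels for any selection symmetric under reflection in a plane containing the beam, which we assume. For one narrow state, (9) gives the familiar rate $\kappa^2g^2W/\Gamma$.

### The floor

Choose a window $M_1\le\sqrt s\le M_2$ above $m_Z+m_a$, on which $W$ is positive and continuous. Write

$$I=[M_1^2,M_2^2],\qquad\Delta=M_2^2-M_1^2,\qquad\xi_I=\sum_{m_i^2\in I}\kappa_ig_i .$$

Suppose that every $m_i^2$ is at least a distance $d$ from both endpoints of $I$. Suppose also that the operator norm obeys $\|\Sigma\|\le\gamma<d$ on the square in the upper half-plane with base $I$. The spacing between states is unrestricted, so any number of them may overlap.

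**Main result.** *The resonant cross section $\sigma_I$ of selected events with $s\in I$ satisfies*

$$\boxed{\;\sigma_I\ge\sigma_0\,\big(|\xi_I|-\eta\big)_+^2,\qquad\sigma_0=\frac{\pi}{2}\left[\int_{M_1}^{M_2}\frac{dM}{W(M)}\right]^{-1}\;}\tag{10}$$

*where $x_+=\max(x,0)$ and*

$$\eta=|\kappa||g|\,\frac{\gamma}{d-\gamma}.\tag{11}$$

*For fixed widths, with all dressed states inside the window, one may instead take*

$$\eta=|\kappa||g|\,\frac2\pi\arctan\frac\gamma d .\tag{12}$$

*The constant $\sigma_0$ cannot be increased.*

States away from the window whose self-energies are neglected, such as the 125 GeV Higgs boson $h$, are called undressed. They add a real function to $F$ on $I$, do not affect the proof, and may be omitted from $|\kappa||g|$.

The widths enter only through $\eta$, which accounts for leakage across the edges of the window. For example, a 600 GeV state of width 30 GeV in the window 500–700 GeV has $\eta\simeq0.10\,|\xi_I|$. The variable $s$ need not be measured, since events with $s\notin I$ only increase the count.

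*Proof.* Let $\rho=-{\rm Im}F/\pi$. This density need not be positive. We first show that

$$\Big|\int_I\rho\,ds-\xi_I\Big|\le\eta .\tag{13}$$

We may assume that $I$ contains a state, so $d<\Delta$. Deform $I$ into the other three sides of the square, and call this path $\mathcal P$.

Put $R_0=(z-\mathcal M^2)^{-1}$. The imaginary part of $\int_{\mathcal P}dz/(z-m_i^2)$ is $-\pi$ if $m_i^2\in I$ and zero otherwise. Therefore

$$-\frac1\pi\,{\rm Im}\int_{\mathcal P}\kappa^TR_0\,g\,dz=\xi_I .$$

On $\mathcal P$ we have $\|R_0\|\le1/d$, so the identity $R-R_0=-R_0\Sigma R$ implies

$$\|R-R_0\|\le\frac{\gamma\,\|R_0\|^2}{1-\gamma/d}.$$

At height $y$ on a vertical side, $\|R_0\|^2\le1/(d^2+y^2)$. On the top side, $\|R_0\|^2\le1/\Delta^2$. Thus

$$\int_{\mathcal P}\|R_0\|^2|dz|\le\frac\pi d-\frac2d\arctan\frac d\Delta+\frac1\Delta\le\frac\pi d,$$

where we used $\arctan x\ge x/2$ on $[0,1]$. This proves (13) with $\eta$ given by (11).

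For (12), keep only the dressed states in $F$. Analyticity and $F\sim\xi_I/z$ give $\int_{-\infty}^\infty\rho\,ds=\xi_I$, so it suffices to bound the tails.

Let $s\notin I$ lie at a distance $x\ge d$ from the spectrum. For a unit vector $u$, put $\psi=Ru$. Let $n$ and $k$ be the expectation values of $s-\mathcal M^2$ and $K$ in the state $\psi/|\psi|$. The first matrix is definite, so $|n|\ge x$, and $0\le k\le\gamma$. Now $u^\dagger Ru=|\psi|^2(n-ik)$ has modulus at most $|\psi|$, which gives $|\psi|^2\le1/(n^2+k^2)$. Hence

$$0\le-{\rm Im}\,u^\dagger Ru\le\frac{k}{n^2+k^2}\le\frac{\gamma}{x^2+\gamma^2}.$$

Since ${\rm Im}R$ is real and symmetric, $\pi|\rho|\le|\kappa||g|\gamma/(x^2+\gamma^2)$. Integrating both tails from $x=d$ proves (13) with (12).

Finally, $|F|^2\ge\pi^2\rho^2$. Equation (9) and the Cauchy–Schwarz inequality give

$$\sigma_I\ge\pi^2\int_Iw\rho^2ds\ge\pi^2\Big(\int_I\rho\,ds\Big)^2\Big/\int_I\frac{ds}{w}.\tag{14}$$

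Using $\int_Ids/w=2\pi\int dM/W$ and (13), we obtain (10). Optimality is shown below. ∎

For slowly varying $W$ and small $\eta$, the result has a simple reading. Any set of resonances gives at least the rate of a single narrow-width resonance with the same total residue and the effective width $(2/\pi)(M_2-M_1)$.

If no state below $M_1$ contributes to (4), then (5) gives a floor in terms of the full portal coupling:

$$\sigma_I\ge\sigma_0\left(|\xi|-\frac{\sqrt{3\lambda}\,v|\kappa|}{M_2-m_a}-\eta\right)_+^2 .\tag{15}$$

An aligned Higgs boson never contributes to (4), because $Jh=G$ implies $g_h=0$.

### Portals that approach the floor

Take doublets $\Phi_0,\Phi_k$ and pseudo-scalar singlets $a_0,a_k$, with $k\ge1$. Only $a_0$ couples to DM. The top quark couples to $\Phi_0+\sum_k\kappa_k\Phi_k$, and

$$V=\lambda_h\Big(|\Phi_0|^2-\frac{v^2}2\Big)^2+\frac{\mu^2}2a_0^2+\sum_k\left[\frac{\mu'^2}2a_k^2+m_k^2\Big|\Phi_k-\frac iv(\alpha_ka_0+\alpha_k'a_k)\Phi_0\Big|^2\right].\tag{16}$$

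This potential is renormalizable, conserves CP, and has its global minimum at the electroweak vacuum. The CP-even part $H_k$ of $\Phi_k$ has mass $m_k$ and top coupling $\kappa_k$.

For small $\alpha_k$ and generic $\mu'<\mu$, the coupling $g_k$ is proportional to $\alpha_k$. The residues $\kappa_kg_k$ can therefore have any prescribed ratios. The width of $H_k$ is set independently by $\alpha_k'$, through $H_k\to Za_k$.

Scale all $\kappa_k$ and $\alpha_k$ towards zero by a common factor, which cancels in $\sigma_I/\xi_I^2$. In this limit the symmetries $(\Phi_k,a_k)\to-(\Phi_k,a_k)$ make $\Sigma$ diagonal. We can thus realize, up to normalization, any finite sum of narrow Breit–Wigner amplitudes with real residues.

Choose a smooth density $\rho_*$ supported in the interior of $I$. Place states on a grid of spacing $\delta s$ over its support, with residues $\rho_*(m_k^2)\,\delta s$ and $m_k\Gamma_k=\gamma$. Let $\delta s\to0$ and then $\gamma\to0$. Then $\eta/|\xi_I|\to0$ and, uniformly on $I$,

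$$F(s)\to{\rm P}\!\!\int\frac{\rho_*(s')\,ds'}{s-s'}-i\pi\rho_*(s).$$

The real part can be cancelled to any accuracy by finitely many states above $M_2$. Indeed, the functions $1/(s-m^2)$ with $m>M_2$ span a dense subspace of $C(I)$: a measure that annihilates them has vanishing moments, as expansion in $1/m^2$ shows.

The first inequality in (14) is then saturated. Letting $\rho_*$ approach a multiple of $1/w$ in $L^2(I)$ saturates the second. Hence $\sigma_0$ is optimal. ∎

The cancellation of the real part is not needed to come close. For constant $w$, a uniform $\rho_*$ and no outside states,

$${\rm Re}F=\frac{\xi_I}{\Delta}\ln\frac{s-M_1^2}{M_2^2-s}.$$

The logarithm has mean square $\pi^2/3$, so $\sigma_I=\frac43\sigma_0\xi_I^2$.

### Interference with the top-quark box

The complete one-loop amplitude also contains a box, which can interfere destructively with scalar exchange [15]. With CP conserved, the amplitude is

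$$\mathcal A=F(s)\,\mathcal A_\triangle+\xi\,\mathcal A_\Box .$$

Neither $\mathcal A_\triangle$ nor $\mathcal A_\Box$ depends on the completion.

Let $(\cdot\,,\cdot)$ be the inner product that sums over helicities and integrates over the selected phase space at fixed $s$. Put $b(s)=(\mathcal A_\triangle,\mathcal A_\Box)/(\mathcal A_\triangle,\mathcal A_\triangle)$. Projection onto $\mathcal A_\triangle$ gives $d\sigma/ds\ge w|F+\xi b|^2$, with $w$ taken at leading order. Repeating (14), we find

$$\sigma_I^{\rm full}\ge\sigma_0\big(|\xi_I+\delta\,\xi|-\eta\big)_+^2,\qquad\delta=-\frac1\pi\int_I{\rm Im}\,b\;ds .\tag{17}$$

The real part of $b$ drops out. For given masses, window and cuts, the box enters through one number $\delta$ that is the same in every completion.

We can fix the sign of $\delta$ for the inclusive rate in the limit $m_Z,m_a\to0$, at fixed $v$ and with exact dependence on $m_t$. In this limit the amplitude is that of $gg\to Ga$. Appendix A3 of [16] gives the helicity-zero triangle and box form factors for two pseudo-scalars. For massless final states, in units $m_t=1$, they are $2T/s$ and $2Q/s$, where

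$$T=2+(4-s)\,C(s),\qquad Q=2+4C(s)+s\,[D(s,t)+D(s,u)+D(t,u)].\tag{18}$$

Here $C$ and $D$ are the scalar three- and four-point integrals, normalized to $C(0)=-1/2$ and $D(0,0)=1/6$.

By (6) and $\tilde\kappa\cdot G=-1$, the amplitude with undressed propagators is proportional to

$$T\sum_i\frac{\kappa_ig_i\,m_i^2}{s-m_i^2}+\xi Q=sT\,F+\xi\,(Q-T),$$

where we used (4). This identifies $\mathcal A_\triangle$ and the helicity-zero part of $\mathcal A_\Box$. Therefore $b=(\langle Q\rangle/T-1)/s$, where $\langle Q\rangle$ is the angular average.

The Appendix proves that ${\rm Im}\,b\le0$ at all energies, so

$$\delta\ge0\qquad(m_Z,m_a\to0,\ \text{no cuts}).\tag{19}$$

In this limit, (10) holds for the complete one-loop cross section whenever $\xi_I$ and $\xi$ have the same sign. In particular, it holds when the window generates the whole portal.

### Mono-Higgs

The argument above also applies to $gg\to e_i\to ha$, with residues proportional to $(\tilde\kappa\cdot e_i)\,V'''(e_i,h,a)$. No gauge identity ties these residues to $\xi$. The dependence of the $Aha$ vertex on the quartic couplings is known [4], and it can vanish in a stable model with an active portal.

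To see this, keep one extra doublet in (16), drop $a_1$, and add $\lambda_3|\Phi_0|^2|\Phi_1|^2$ with $\lambda_3>0$. The electroweak vacuum remains the global minimum. In a Higgs background $x=1+h/v$, the pseudo-scalar mixing angle obeys

$$\tan2\theta=\frac{2m_1^2\alpha_1\,x}{m_1^2-\mu^2+(\lambda_3v^2/2-m_1^2\alpha_1^2)\,x^2}.$$

The $Aha$ vertex is proportional to $d\theta/dx$ at $x=1$. It vanishes for $\lambda_3v^2/2=m_1^2(1+\alpha_1^2)-\mu^2$, while $|\xi|=|\kappa_1\sin\theta|\ne0$. The portal coupling therefore sets no floor on resonant mono-Higgs production.

### Mono-$Z$

We now estimate the size of the floor for $m_a=80$ GeV and $B_{\rm inv}=1$. The numbers below are rescalings of published inputs and refer to the resonant process.

| $M$ [GeV] | 500 | 600 | 700 | 800 | 900 | 1000 |
|---|---|---|---|---|---|---|
| $\sigma_h$ [pb] | 4.5 | 2.0 | 0.92 | 0.45 | 0.23 | 0.12 |
| $\Gamma_0$ [GeV] | 34.1 | 62.5 | 103 | 157 | 227 | 314 |
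| $W$ [pb GeV] | 153 | 125 | 95 | 71 | 52 | 38 |

*Table I. Inputs at 13 TeV without cuts. The values of $\sigma_h$ are rounded SM-like cross sections [17], with light-quark loop effects ignored.*

Trapezoidal integration of Table I gives

$$\sigma_0\simeq0.95\ {\rm pb}\quad(500\text{–}700\ {\rm GeV}),\qquad\sigma_0\simeq0.23\ {\rm pb}\quad(500\text{–}1000\ {\rm GeV}).\tag{20}$$

Including cuts requires no new signal model. A narrow 2HDM+$a$ point with $S$ selected events at luminosity $\mathcal L$ determines $\mathcal LW=S\,\Gamma_H/(\kappa_Hg_H)^2$.

We use the region $E_T^{\rm miss}>190$ GeV of [2], at 14 TeV with 100 fb$^{-1}$. It contains $B=801$ background events. The signal is $S=733$ for $m_H=500$ GeV and $S=254$ for $m_H=700$ GeV. These benchmarks have $|\kappa_H|=0.283$ and $|g_H|=0.300$. The leading-order $Za$ and $t\bar t$ channels alone give $\Gamma_H\gtrsim3.95$ and $11.4$ GeV, respectively. At both masses this implies $\mathcal LW\gtrsim4.0\times10^5$ GeV.

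Using this value between the two masses, (10) gives

$$S\gtrsim3.1\times10^3\,\big(|\xi_I|-\eta\big)_+^2\tag{21}$$

for the window 500–700 GeV. Table II shows the resulting reach.

| Criterion | Events needed | $\lvert\xi_I\rvert-\eta$ |
|---|---|---|
| $S/\sqrt{S+B}=2$ | 59 | 0.14 |
| $S/\sqrt{S+B}=5$ | 155 | 0.22 |
| $S/\sqrt{S+B+(0.1B)^2}=2$ | 172 | 0.24 |

*Table II. Estimated reach of the selection of [2] for the least favourable scalar completion.*

For comparison, the mono-jet projection of [3] uses the same luminosity, at 13 TeV and with a 5% background uncertainty. It reaches $\tan\beta\simeq0.6$ at $\sin^2\theta=1/2$, that is, $|\xi|\simeq1.2$. At the level of these projections, mono-$Z$ is the stronger probe even for the least favourable way of generating the portal in this window.

## III. Discussion and Outlook

Resonant mono-$Z$ production was identified in [2] as a feature of one model. Equation (10) makes it a quantitative consequence of the portal coupling in every renormalizable scalar completion, and removes the restriction on new light particles in [8]. An upper limit on the mono-$Z$ rate therefore bounds the part of the portal generated in each mass window.

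The cost of this generality is moderate. In the 2HDM+$a$ with $m_H=600$ GeV, $\tan\beta=1$ and $\sin\theta=0.35$, the $Za$ and $t\bar t$ widths sum to 27 GeV. The window 500–700 GeV has an effective width of 127 GeV. The worst completion thus weakens the reach in $\xi$ by a factor of about two.

The sharp peak at the $E_T^{\rm miss}$ endpoint is not universal. The extremal portals have a smooth mass distribution, $d\sigma/dM\propto1/W(M)$. Searches intended to cover all completions should retain broad counting regions.

The results have the following limits:

- They do not cover portals generated by vector-like quarks, or other additional coloured states in the loop. The bottom loop is neglected.
- States below the $Za$ threshold, or too heavy for LHC, can carry part of $\xi$ without giving a resonant signal there. For small $\xi$, (5) still allows masses of several TeV.
- Equation (17) holds at leading order for physical masses and arbitrary cuts, but we have determined the sign of $\delta$ only in the limit (19).
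- Table II is a projection. A limit from data requires $W(M)$ and $\delta$ for the experimental selection. Both can be obtained within the minimal model and then apply to all the others.

## Appendix: Sign of the Box Contribution

Set $m_t=1$. For $s<4$, $b$ is real. For $s>4$, write $s=4\cosh^2(L/2)$ and $\beta_t=\tanh(L/2)$, so that $s\beta_t=2\sinh L$. Then

$$C=\frac{(L-i\pi)^2}{2s},\qquad T=2-\frac{\beta_t^2}{2}(L-i\pi)^2,\qquad{\rm Im}\,T=\pi\beta_t^2L>0 .$$

Let $x_1,\dots,x_4$ be Feynman parameters on the simplex of volume $1/6$, and put $p=x_1x_3$ and $q=x_2x_4$. Then $D(s,t)=\int dx\,(1-sp-tq)^{-2}$ and $\int dx\,p=\int dx\,q=1/120$. Averaging over $t\in[-s,0]$ gives $\langle Q\rangle=2+4C+s(2D_1+D_2)$, where

$$D_1=\int\frac{dx}{(1-sp)(1-sp+sq)},\qquad D_2=\int\frac{dx}{(1+sp)(1+sq)}.$$

**Separating the cuts.** Partial fractions in the region $q>p$ give $D_1=D_L+D_R$, with

$$D_L=\int_{q>p}dx\;\frac{q-p}{q}\,\frac1{1+s(q-p)}.\tag{A1}$$

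Because $p\le1/4$, the remainder $D_R$ is analytic outside $[4,\infty)$. It vanishes at infinity.

On the two-particle cut, the angular average factorizes into two averaged propagators, each equal to $L/(s\beta_t)$. The phase-space factor is $\pi\beta_t$, so ${\rm Im}D_R=\pi L^2/(\beta_ts^2)$. The unsubtracted dispersion relation has the solution

$$D_R=\frac1{s^2}\left[\frac{\varphi(\pi^2-\varphi^2)}3\tan\frac\varphi2-\frac{\pi^2s}6\right],\qquad s=4\sin^2\frac\varphi2 .\tag{A2}$$

To verify this, note that (A2) is even in $\varphi$, regular at $s=0$, bounded at threshold and zero at infinity. At $\varphi=\pi+iL$ it becomes

$$D_R=\frac{L(2\pi^2-L^2)/3+i\pi L^2}{\beta_ts^2}-\frac{\pi^2}{6s},$$

which has the required imaginary part.

It follows that ${\rm Im}\langle Q\rangle=r\,{\rm Im}\,T$, where

$$r=\frac4{s\beta_t^2}\Big(\frac L{2\beta_t}-1\Big)=\int_0^1\frac{(1-\beta_t^2)\,c^2\,dc}{1-\beta_t^2c^2}\le\min\Big(\frac13,\frac L{\sinh L}\Big).\tag{A3}$$

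Hence ${\rm Im}\,b=-X\,{\rm Im}\,T/(s|T|^2)$, with $X={\rm Re}\langle Q\rangle-r\,{\rm Re}\,T$. Substitution gives

$$X=2-\frac{\pi^2}3-2r+P+s(2D_L+D_2),\qquad P=\frac{L(L^2+\pi^2)}{6\sinh L}.\tag{A4}$$

It remains to show that $X>0$.

**Bounding the positive terms.** Near $s=0$,

$$D_1=\frac16+\frac s{120}+\dots,\qquad D_R=\Big(\frac{\pi^2}{36}-\frac16\Big)+\Big(\frac{\pi^2}{180}-\frac1{24}\Big)s+\dots$$

The positive measure in (A1) therefore has mass $1/3-\pi^2/36$, and its first moment in $q-p$ is $\pi^2/180-1/20$. Apply Jensen's inequality to $D_L$, and also to $D_2$, whose integrand is convex in $(p,q)$:

$$2sD_L\ge f_1(s)\equiv\frac{0.1183\,s}{1+0.0817\,s},\qquad sD_2\ge f_2(s)\equiv\frac{s}{6(1+s/20)^2}.$$

The function $f_1$ is increasing. The function $f_2$ increases up to $s=20$ and then decreases. The product formula for $\sinh L$ gives $P=(\pi^2/6)\prod_{j\ge2}(1+L^2/j^2\pi^2)^{-1}$, so $P$ is decreasing. Finally, $\pi^2/3-2<1.290$.

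**The range $4<s\le9$.** Here $2r<0.667$, $P\ge P|_{s=9}>1.298$, and $f_1+f_2\ge f_1(4)+f_2(4)>0.819$. Thus $X>0.15$.

**The range $s\ge9$.** Here $L>1.92$, so $L^2+\pi^2>12$, and (A3) gives $P>2r$. It is enough to show that $f_1+f_2>1.290$:

- On $[9,20]$, the sum is at least $f_1(9)+f_2(9)>1.32$.
- On $[20,110]$, it is at least $f_1(20)+f_2(110)>1.33$.
- For $s\ge110$, it is at least $f_1(110)>1.30$.

Therefore $X>0$ for all $s>4$, which proves (19). ∎
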